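# Multimode Information Law and Optimal Quantum Light in Coherent Multidimensional Spectroscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision with which a molecular parameter can be inferred from a rephasing signal depends on the quantum state of the excitation. This dependence was recently determined for one pair of excitation modes and one signal mode. Here we derive the quantum Fisher information of the weakly emitted signal for any number of modes and any source, with a linear-optical measurement that attains it. We then maximize its mean-field part, which no weak background can remove, over all quantum states with $n$ photons per beam on average. The optimum is an explicit multimode squeezed vacuum. Its enhancement over the best unentangled light lies between $\max(1+1/n,\,K/n)$ and $1+K/n$, where $K$ is an effective number of pair modes in the molecular response. It can exceed the single-pair value $1+1/n$ by an arbitrarily large factor. For the full normally ordered information we prove the sharp enhancement bound $g_{23}+(r-1)/n$, where $g_{23}$ is the intensity cross-correlation and $r$ is limited by the number of molecular variables that survive the waiting time. These results identify which molecular parameters can benefit from multimode entanglement.

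*Keywords: quantum-light spectroscopy, quantum Fisher information, multimode squeezing, two-dimensional electronic spectroscopy*

## 1. Introduction

Two-dimensional electronic spectroscopy determines couplings and relaxation rates from a phase-matched third-order signal [1]. The quantum Fisher information (QFI) of that signal limits the precision of any measurement made on it [2]. It is therefore a natural basis for comparing excitation sources.

Huang, Fujihashi, and Ishizaki recently made such a comparison for the rephasing signal [3]. For one pair of excitation modes and one signal mode, they obtained the normally ordered information

$$F_{\rm N}=4|\mathcal G'|^2\left(M\cos^2\chi+|C|^2\sin^2\chi\right).\tag{1}$$

Here $\mathcal G$ is the molecular response, a prime denotes the derivative with respect to the parameter $\theta$, and $\chi=\arg(\mathcal G'/\mathcal G)$. The source enters through its pair coherence $C$ and joint photon-number moment $M$. Among the three sources compared, two-mode squeezed vacuum (TMSV) was best, enhancing $|C|^2$ by $1+1/n$. They also bounded the total QFI for a common background and left the multimode problem open.

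Source optimization has been studied in neighboring settings. Optimal entangled states for two-photon absorption are known when the light contains exactly one photon pair [4, 5]. Maximally informative coherent states are known for linear scattering [6], and energy-constrained probes have been optimized for discriminating linear absorption spectra [7]. These results do not give the information in a nonlinear signal at arbitrary photon number.

Here we extend eq 1 to arbitrary multimode excitation and detection and construct an optimal measurement. We find the source that maximizes the mean-field information, and we bound the remaining information for all sources without assuming a common background. Finally, we relate these limits to the molecular dynamics during the waiting time. All results are analytical, with proofs in the Supporting Information.

## 2. Methods

### 2.1 Multimode emitted signal and field moments

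Field 1 is a classical drive. Fields 2 and 3 and the signal have annihilation operators $\hat a_j$, $\hat b_k$, and $\hat s_\mu$, with any finite number of modes each. The signal starts in vacuum, and the source is independent of $\theta$. We use Schlawin's third-order quantum map $e^{\mathcal K_3}$ in the form adopted in ref 3, keeping all mode indices:

$$\begin{aligned}\mathcal K_3\hat\rho&=\sum_\mu[\hat s_\mu^\dagger,\mathcal J_\mu\hat\rho]+{\rm h.c.},\\
\mathcal J_\mu\hat\rho&=\sum_{jk}\left(\mathcal G^{\rm ESA}_{\mu jk}\,\hat a_j\hat b_k\hat\rho+\mathcal G^{\rm SE}_{\mu jk}\,\hat a_j\hat\rho\,\hat b_k+\mathcal G^{\rm GSB}_{\mu jk}\,\hat b_k\hat\rho\,\hat a_j\right).\end{aligned}\tag{2}$$

The three terms describe excited-state absorption, stimulated emission, and ground-state bleach. Their coefficients are proportional to a small interaction scale $\varepsilon$. We regard their sum $\mathcal G$ as a matrix from pair modes $(jk)$ to signal modes $\mu$, and assume that neither $\mathcal G$ nor $\mathcal G'$ vanishes.

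The source moments are now a vector and two positive semidefinite matrices:

$$C_{jk}=\langle\hat a_j\hat b_k\rangle,\qquad M_{jk,j'k'}=\langle\hat a_{j'}^\dagger\hat b_{k'}^\dagger\hat a_j\hat b_k\rangle,\qquad V=M-CC^\dagger.\tag{3}$$

To leading order, the vacuum–one-photon coherence $c$ and the one-photon block $P$ of the signal are (Section S1)

$$c=\mathcal GC,\qquad P=\mathcal GM\mathcal G^\dagger+Q,\tag{4}$$

where $Q$ is the background. The incoherent part of the emission is

$$\Sigma=P-cc^\dagger=D+Q,\qquad D=\mathcal GV\mathcal G^\dagger.\tag{5}$$

The background generated by eq 2 alone is an interference term. Section S1 shows that it can produce a negative population at order $\varepsilon^2$ once two signal modes are resolved. We therefore let $Q(\theta)$ be any positive semidefinite matrix of order $\varepsilon^2$, which may differ between sources. This includes the nonnegative background assumed for the bound in ref 3.

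We assume that the ranks of $D$, $Q$, and $\Sigma$ are locally constant in $\theta$. Every information below is the term of order $\varepsilon^2$ for a fixed source.

### 2.2 Quantum Fisher information and multimode information law

For a positive semidefinite matrix $A(\theta)$, define

$$\mathcal F[A]={\rm Tr}(AL_A^2),\qquad A'=\tfrac12(L_AA+AL_A),\qquad L_A=L_A^\dagger.\tag{6}$$

The QFI of the signal is (Section S2)

$$F_{\rm Q}=F_{\rm mf}+\mathcal F[\Sigma],\qquad F_{\rm mf}=4\|\mathcal G'C\|^2.\tag{7}$$

We call $F_{\rm mf}$ the mean-field information. For one signal mode it is the eigenvector QFI of ref 3.

*Optimal measurement.* Sort the signal into the eigenmodes of $L_\Sigma$, with eigenvalues $l_\mu$. Displace mode $\mu$ so that its mean amplitude at the nominal parameter value is $2c'_\mu/l_\mu$, and count photons. This attains both terms of eq 7 at once. The case $l_\mu=0$ is the homodyne limit.

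*Multimode information law.* The normally ordered information $F_{\rm N}$ is the QFI for $Q=0$. Let $\lambda_a$ be the eigenvalues of $V^{1/2}\mathcal G^\dagger\mathcal GV^{1/2}$. In the corresponding eigenbasis, let $\Omega_{ab}$ be the elements of

$$\Omega=\frac1{2i}V^{1/2}\left(\mathcal G^\dagger\mathcal G'-\mathcal G'^\dagger\mathcal G\right)V^{1/2}.$$

Then

$$\boxed{F_{\rm N}=4\,{\rm Tr}(\mathcal G'M\mathcal G'^\dagger)-8\sum_{\lambda_a+\lambda_b>0}\frac{|\Omega_{ab}|^2}{\lambda_a+\lambda_b}.}\tag{8}$$

The subtracted term is the information lost by discarding the excitation fields.

For one excitation pair and many signal modes, $\mathcal G$ is a vector and eq 8 becomes

$$F_{\rm N}=4\|\mathcal G'\|^2\left[M(1-f)+|C|^2f\right],\qquad f=\frac{({\rm Im}\,\mathcal G^\dagger\mathcal G')^2}{\|\mathcal G\|^2\|\mathcal G'\|^2}.\tag{9}$$

One signal mode gives $f=\sin^2\chi$ and recovers eq 1. In general, only the overall phase of the waveform is weighted by $|C|^2$, while changes in its shape receive the larger weight $M$. For example, the frequency of a line $\mathcal G(t)\propto e^{-i\theta t-\Gamma t}$ is a pure phase parameter in the matched signal mode, but has $f=1/2$ when all modes are detected.

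*Total QFI.* With a background,

$$\begin{aligned}F_{\rm Q}&=F_{\rm N}+\mathcal F[Q]-\Delta_{\rm mix},\\
\Delta_{\rm mix}&=\min_{L=L^\dagger}\left\{{\rm Tr}[D(L-L_D)^2]+{\rm Tr}[Q(L-L_Q)^2]\right\}.\end{aligned}\tag{10}$$

Equations 7 and 10 give

$$F_{\rm mf}\le F_{\rm Q}\le F_{\rm N}+\mathcal F[Q].\tag{11}$$

The lower bound is the infimum of $F_{\rm Q}$ over all admissible backgrounds. Thus $F_{\rm mf}$ is exactly the information that a source guarantees whatever the background.

### 2.3 Response constants and photon budget

All sources have $\langle\hat N_2\rangle=\langle\hat N_3\rangle=n$, where $\hat N_2$ and $\hat N_3$ count all photons in each beam. We write $g_{23}=\langle\hat N_2\hat N_3\rangle/n^2$.

For a normalized signal mode $\phi$, let $z_1\ge z_2\ge\cdots$ be the singular values of the matrix $(Z_\phi)_{jk}=\sum_\mu\phi_\mu^*\mathcal G'_{\mu jk}$. Define

$$\sigma=\max_\phi z_1=\max_{\|u\|=\|v\|=1}\|\mathcal G'(u\otimes v)\|,\qquad K\sigma^2=\max_\phi\sum_kz_k^2=\|\mathcal G'\|_{\rm op}^2.\tag{12}$$

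Let $r$ be the number of modes of field 2 on which $\mathcal G'$ depends, that is, its rank as a matrix with row index $j$. Since $Z_\phi$ has rank at most $r$, we have $1\le K\le r$.

Optimally shaped coherent pulses give $F_{\rm mf}=F_{\rm N}=4\sigma^2n^2$. They are our reference throughout, so that $R_{\rm mf}=F_{\rm mf}/(4\sigma^2n^2)$ and $R_{\rm N}=F_{\rm N}/(4\sigma^2n^2)$.

## 3. Results

### 3.1 Optimal source for the mean-field information

The maximum over all quantum states, including mixed and non-Gaussian states, is (Section S3)

$$\boxed{\max F_{\rm mf}=4\max_\phi\left\{\inf_{\Lambda>z_1}\left[n\Lambda+\frac12\sum_k\left(\Lambda-\sqrt{\Lambda^2-z_k^2}\right)\right]\right\}^2.}\tag{13}$$

It is attained by a product of TMSV states in the singular mode pairs of the maximizing $Z_\phi$. The squeezing parameters $\zeta_k$ are fixed by

$$\tanh2\zeta_k=\frac{z_k}{\Lambda},\qquad\sum_k\sinh^2\zeta_k=n.\tag{14}$$

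At low brightness, the photons are distributed in proportion to $z_k^2$. At high brightness they accumulate in the strongest pairs. The optimal enhancement obeys

$$\max\left(1+\frac1n,\ \frac Kn\right)\le R_{\rm mf}^{\max}(n)\le1+\frac Kn.\tag{15}$$

The upper value is reached whenever some $Z_\phi$ has $K$ singular values equal to $\sigma$.

Every source that is separable between fields 2 and 3 has $R_{\rm mf}\le1$. Every source confined to one mode pair has $R_{\rm mf}\le1+1/n$. The enhancement found in ref 3 is therefore the best possible for one pair, and multimode light exceeds it by a factor approaching $K$ as $n\to0$.

Loss before the sample is included exactly. A transmission $\eta$ in each beam multiplies both $C$ and the mean photon number by $\eta$. With $n$ measured at the sample, the optimum becomes $R_{\rm mf}^{\max}(n/\eta)\le1+\eta K/n$.

### 3.2 Information bound for arbitrary sources

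Equation 8 gives $F_{\rm N}\le4\sum_\mu\langle\hat Y_\mu^\dagger\hat Y_\mu\rangle$, where $\hat Y_\mu=\sum_{jk}\mathcal G'_{\mu jk}\hat a_j\hat b_k$. Section S4 proves the operator inequality

$$\sum_\mu\hat Y_\mu^\dagger\hat Y_\mu\le\sigma^2(\hat N_2+r-1)\hat N_3,\tag{16}$$

and from it

$$\boxed{R_{\rm N}\le R_*\equiv\min\left(g_{23}+\frac{r-1}{n},\ Kg_{23}\right).}\tag{17}$$

For one signal mode, $r$ can be replaced by $K$. Separable sources obey $R_{\rm N}\le g_{23}$. Entanglement therefore raises the separable limit by at most $(r-1)/n$, however many Schmidt modes the light contains. Table 1 collects these limits.

**Table 1. Enhancement over Optimally Shaped Coherent Pulses.**

| Class of sources | Maximum of $R_{\rm mf}$ | Bound on $R_{\rm N}$ |
|---|---|---|
| Separable | $1$ | $g_{23}$ |
| One mode pair | $1+1/n$ | $g_{23}$ |
| All states | eq 13, at most $1+K/n$ | $R_*$ |

Equations 15 and 17 are sharp for every $n$ and $r$. Take one signal mode and $\mathcal G_{jk}=\varepsilon\theta\,\delta_{jk}$ for $j,k\le r$, so that $K=r$ and $\Omega=0$. A product of $r$ identical TMSV states gives

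$$g_{23}=1+\frac1n+\frac1r,\qquad R_{\rm mf}=1+\frac rn,\qquad R_{\rm N}=1+\frac rn+\frac1r,$$

which saturates both upper bounds.

For the total QFI, define $\xi^{(s)}=\mathcal F[Q^{(s)}]/(4\sigma^2n^2)$ for source $s$. The coherent reference has $D=0$, so its QFI is $4\sigma^2n^2(1+\xi^{(\rm coh)})$. Equations 11 and 17 then give

$$\frac{R_{\rm mf}^{(s)}}{1+\xi^{(\rm coh)}}\le\frac{F_{\rm Q}^{(s)}}{F_{\rm Q}^{(\rm coh)}}\le\frac{R_{\rm N}^{(s)}+\xi^{(s)}}{1+\xi^{(\rm coh)}}\le\frac{R_*+\xi^{(s)}}{1+\xi^{(\rm coh)}}.\tag{18}$$

For one pair, one signal mode, and a common background, the middle inequality is the bound of ref 3.

### 3.3 Classical bunching at fixed mean photon number

The dependence of eq 17 on $g_{23}$ is unavoidable. Exactly one of the following alternatives holds (Section S4):

1. The parameter changes only the overall phase, $\mathcal G'=i\vartheta\mathcal G$ with $\vartheta$ real. Then $F_{\rm N}=F_{\rm mf}$ for every source, and eq 13 is the exact maximum of $F_{\rm N}$.
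2. Otherwise, $F_{\rm N}$ is unbounded at fixed $n$, even among mixtures of coherent states.

In the second case, send coherent pulses with $n/p$ photons per beam with probability $p$, and vacuum otherwise. For a suitable mode pair, eq 9 gives

$$F_{\rm N}=4n^2\|\mathcal G'(u\otimes v)\|^2\left(f+\frac{1-f}{p}\right),\qquad f<1.\tag{19}$$

The bright pulses must remain in the weak-emission regime, $\varepsilon n/p\ll1$.

In the single-mode model of ref 3, this classical source exceeds the normally ordered information of TMSV once $1/p>2+1/(n\cos^2\chi)$. For an amplitude parameter at $n=1/2$, any $p<1/4$ suffices. Consequently, $R_{\rm N}>1$ does not establish a quantum advantage. Either $R_{\rm mf}>1$ or $R_{\rm N}>g_{23}$ does require entanglement.

### 3.4 Waiting-time dynamics and the attainable enhancement

Confine pulses 2 and 3 to disjoint windows of length $T$ whose centers are $\tau_2$ apart. Suppose that, at some instant between the windows, $d$ molecular variables carry all the memory of the earlier interactions. The response then has the doorway–window form [1]

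$$\mathcal G(t;t_2,t_3)=\sum_{\alpha=1}^dh_\alpha(t,t_3)\,u_\alpha(t_2).\tag{20}$$

Its derivative depends on $t_2$ only through $u_\alpha$ and $u'_\alpha$. Hence $K\le r\le2d$, and $r\le d$ if $\theta$ affects only one factor. The dimension of the molecular memory thus limits the benefit of optical entanglement. Two contrasting cases are derived in Section S5.

*Population transfer.* Consider a dimer with secular population dynamics and no bath correlations across the waiting time. The transfer rate $k_{12}$ has $r\le4$. For magic-angle polarization, $r\le2$ and

$$K\le1+\left[\frac{T}{2(\tau_2-T)}\right]^4.\tag{21}$$

For $T=40$ fs and $\tau_2=100$ fs, this gives $K\le82/81$. At $n=1/2$ it follows that $3\le R_{\rm mf}^{\max}<3.025$. One optimally shaped TMSV pair is within 1% of the best possible source in these windows.

*Energy of a doubly excited state.* Suppose that this state is reached through $r$ spectrally resolved intermediate states with equal dipole products. In the limit of slow dephasing, the pathways feed a single emitted waveform and $R_{\rm mf}^{\max}\to1+r/n$. At $n=1/2$, two intermediate states give an enhancement of 5, compared with the single-pair limit of 3.

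## 4. Discussion

The constants $\sigma$, $K$, and $r$ come from the ordinary third-order response, so the benefit of quantum light can be assessed before a source is built. Multimode entanglement helps when several pair modes change the same signal mode. The benefit also depends on the pathway. Nonrephasing excitation selects $\hat a_j^\dagger\hat b_k$, for which every state satisfies $|\langle\hat a^\dagger\hat b\rangle|^2\le\langle\hat a^\dagger\hat a\rangle\langle\hat b^\dagger\hat b\rangle$. The argument of Section S3 then gives $R_{\rm mf}\le1$ for all sources.

Several ingredients come from earlier work. Equation 8 uses the purification method for the QFI [8, 9]. The measurement combines mode sorting of weak light [10] with displaced photon counting, which has also been studied for spectral measurements [11]. For one signal mode, $K$ has the form of the single-photon-pair absorption enhancement of refs 4 and 5. Equation 13 solves the corresponding mean-field problem at every brightness.

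The separable limit on $R_{\rm mf}$ rests on the Hillery–Zubairy inequality [12]. Equation 16 is a Fock-space counterpart of the result of Navascués, Owari, and Plenio that a state with an $N$-fold Bose-symmetric extension of an $r$-dimensional subsystem has entanglement robustness at most $(r-1)/N$ [13]. Our proof adapts their idea. Unbounded QFI at fixed mean energy is known for nonclassical phase probes [14], whereas here classical light suffices.

The results hold at leading order in the emission strength and do not count the photons of field 1. The optimal source and measurement depend on a nominal value of $\theta$. Equation 17 is attained by the responses given above, but we have not found the maximum of $F_{\rm N}$ at fixed $n$ and $g_{23}$ for every response. Static disorder or long-lived bath correlations can make $r$ large, in which case the bounds in terms of $K$ are more useful. Finally, $Q$ is an input to the theory, and computing it requires emission processes beyond eq 2.

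## 5. Conclusions

We have obtained the QFI of the weak rephasing signal for arbitrary multimode excitation and detection, together with an optimal measurement. The information that survives every weak background is maximized by the squeezed state of eq 14, whose enhancement can reach $1+K/n$.

The full normally ordered enhancement is at most $g_{23}+(r-1)/n$. The first term bounds all unentangled light, and the second is set by the molecular memory during the waiting time. One squeezed pair is therefore nearly optimal for the mean-field estimation of incoherent transfer in a dimer, while coherent pathways that converge on one emitting transition reward multimode entanglement.

## Supporting Information

### S1. Signal state from the quantum map

For Hermitian $\hat\varrho$, eq 2 implies

$${\rm Tr}(\hat O\,\mathcal K_3\hat\varrho)=\sum_\mu{\rm Tr}\left\{[\hat O,\hat s_\mu^\dagger]\,\mathcal J_\mu\hat\varrho+[\hat s_\mu,\hat O]\,(\mathcal J_\mu\hat\varrho)^\dagger\right\}.\tag{S1}$$

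Write $\hat X_\mu=\sum_{jk}\mathcal G_{\mu jk}\hat a_j\hat b_k$. Taking $\hat O=\hat s_\mu$ gives $c_\mu=\langle\hat X_\mu\rangle$.

The one-photon block is $P_{\mu\nu}=\frac12{\rm Tr}(\hat s_\nu^\dagger\hat s_\mu\mathcal K_3^2\hat\rho)$. One application of eq S1 replaces $\hat s_\nu^\dagger\hat s_\mu$ by $\hat s_\nu^\dagger\hat X_\mu+\hat X_\nu^\dagger\hat s_\mu$. A second shows that $P$ is the Hermitian part of the matrix ${\rm Tr}[\hat X_\mu(\mathcal J_\nu\hat\rho)^\dagger]$. Normal ordering gives eq 4, with $Q$ the Hermitian part of

$$\tilde Q_{\mu\nu}=\sum_{jj'k}\mathcal G_{\mu jk}\,\mathcal G^{{\rm SE}*}_{\nu j'k}\langle\hat a_{j'}^\dagger\hat a_j\rangle+\sum_{jkk'}\mathcal G_{\mu jk}\,\mathcal G^{{\rm GSB}*}_{\nu jk'}\langle\hat b_{k'}^\dagger\hat b_k\rangle.\tag{S2}$$

With one mode per field, this is the background of ref 3.

To see that eq S2 cannot be the whole background, retain one excitation pair. Then $\tilde Q=n\mathcal G\tilde{\mathcal G}^\dagger$, where $\tilde{\mathcal G}=\mathcal G^{\rm SE}+\mathcal G^{\rm GSB}$. If the waveforms $\mathcal G$ and $\tilde{\mathcal G}$ are linearly independent, there is a vector $\phi$ with $\phi^\dagger\mathcal G=x$ and $\phi^\dagger\tilde{\mathcal G}=-1$. It gives $\phi^\dagger P\phi=Mx^2-nx$, which is negative for small $x>0$.

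### S2. Weak-emission QFI

*Regularity.* By a regular weak-emission state we mean one with a purification satisfying, in norm,

$$\begin{aligned}|\Psi\rangle&=|0\rangle|e\rangle+\sum_\mu|1_\mu\rangle\left(c_\mu|e\rangle+|w_\mu\rangle\right)+O(\varepsilon^2),\\
|\Psi'\rangle&=\sum_\mu|1_\mu\rangle\left(c'_\mu|e\rangle+|w'_\mu\rangle\right)+O(\varepsilon^2).\end{aligned}\tag{S3}$$

Here $|e\rangle$ is a fixed unit vector. The vectors $|w_\mu\rangle$ are orthogonal to it and form the rows of a matrix $W\propto\varepsilon$ with $WW^\dagger=\Sigma$.

The normalized vacuum–one-photon block used in ref 3 has this form whenever $\Sigma>0$. Its exact purification has vacuum amplitude $\sqrt{\rho_{00}}$, coherent amplitudes $c/\sqrt{\rho_{00}}$, and remaining rows $(P-cc^\dagger/\rho_{00})^{1/2}$.

*Decomposition of the derivative.* There are Hermitian matrices $L$ and $H$, independent of $\varepsilon$, such that

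$$W'=\tfrac12LW+iWH.\tag{S4}$$

To see this, work in the singular bases of $W$, with singular values $\omega_a$. For $\omega_a,\omega_b>0$, the equations

$$W'_{ab}=\tfrac12L_{ab}\omega_b+i\omega_aH_{ab},\qquad (W'_{ba})^*=\tfrac12L_{ab}\omega_a-i\omega_bH_{ab}$$

have determinant proportional to $\omega_a^2+\omega_b^2$ and a Hermitian solution. An entry of $W'$ with only its row outside the support fixes an entry of $L$. One with only its column outside the support fixes an entry of $H$. The remaining block of $W'$ vanishes because the rank is constant.

Equation S4 gives $\Sigma'=(L\Sigma+\Sigma L)/2$, so we may take $L_\Sigma=L$.

*Upper bound.* A partial trace cannot increase the QFI, and a pure state has QFI at most $4\|\Psi'\|^2$. Apply to the purifying system the unitary that fixes $|e\rangle$ and sends $W$ to $We^{-i(\theta-\theta_0)H}$. This leaves the signal state unchanged, so

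$$F_{\rm Q}\le4\|c'\|^2+4\|W'-iWH\|^2+O(\varepsilon^3)=4\|c'\|^2+{\rm Tr}(\Sigma L^2)+O(\varepsilon^3).$$

Unlabeled matrix norms are Hilbert–Schmidt norms.

*Attainability.* Choose signal modes that diagonalize $L$, so that $\Sigma'_{\mu\mu}=l_\mu\Sigma_{\mu\mu}$. For real $x_\mu\ne0$, apply a fixed displacement that brings the mean amplitudes at $\theta_0$ to $\beta_\mu=2c'_\mu/x_\mu$. This displacement is $O(\varepsilon)$, so eq S3 still holds with $c$ replaced by $\beta$ and $c'$ unchanged. The probability of one photon in mode $\mu$ and none elsewhere satisfies

$$p_\mu=|\beta_\mu|^2+\Sigma_{\mu\mu}+O(\varepsilon^3),\qquad p'_\mu=2{\rm Re}(\beta_\mu^*c'_\mu)+l_\mu\Sigma_{\mu\mu}+O(\varepsilon^3).$$

Since $p'^2/p\ge2xp'-x^2p$, the Fisher information of the counts is at least

$$4\|c'\|^2+\sum_\mu\Sigma_{\mu\mu}\left[l_\mu^2-(x_\mu-l_\mu)^2\right]+O(\varepsilon^3).$$

Divide by $\varepsilon^2$, let $\varepsilon\to0$, and then let $x_\mu\to l_\mu$. The result matches the upper bound, proving eq 7 and the optimality of the measurement.

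*Information law.* For $Q=0$, take $W=\mathcal GV^{1/2}$. The two terms of eq S4 are orthogonal in the real inner product, because ${\rm Tr}(W^\dagger LWH)$ is real. Therefore

$$\mathcal F[D]=4\|W'\|^2-4\|WH\|^2.$$

Equation S4 also gives $\Omega=(W^\dagger WH+HW^\dagger W)/2$, or $\Omega_{ab}=(\lambda_a+\lambda_b)H_{ab}/2$. Hence

$$\|WH\|^2=\sum_{ab}\frac{\lambda_a+\lambda_b}{2}|H_{ab}|^2=2\sum_{\lambda_a+\lambda_b>0}\frac{|\Omega_{ab}|^2}{\lambda_a+\lambda_b}.$$

Using $\|\mathcal G'C\|^2+\|W'\|^2={\rm Tr}(\mathcal G'M\mathcal G'^\dagger)$ proves eq 8.

*Background.* For any Hermitian $L$, eq 6 gives

$$2{\rm Tr}(A'L)-{\rm Tr}(AL^2)=\mathcal F[A]-{\rm Tr}[A(L-L_A)^2].\tag{S5}$$

The maximum of the left side over $L$ is thus $\mathcal F[A]$. Adding eq S5 for $A=D$ and $A=Q$ and maximizing proves eq 10.

For a parameter-independent background $Q=qI$, the same maximization gives $\mathcal F[D+qI]\le{\rm Tr}(D'^2)/q$. This is negligible as $q/\varepsilon^2\to\infty$, so $\inf_QF_{\rm Q}=F_{\rm mf}$.

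### S3. Source optimization

We have $\|\mathcal G'C\|=\max_\phi|\phi^\dagger\mathcal G'C|$. In the singular modes of $Z_\phi$,

$$\phi^\dagger\mathcal G'C=\sum_kz_k\langle\hat a_k\hat b_k\rangle.$$

Let $n_{ak}$ and $n_{bk}$ be the occupations of pair $k$, and set $x_k=(n_{ak}+n_{bk})/2$, so that $\sum_kx_k\le n$. The Cauchy–Schwarz inequality bounds $|\langle\hat a_k\hat b_k\rangle|^2$ by both $n_{ak}(n_{bk}+1)$ and $n_{bk}(n_{ak}+1)$. Averaging these and using $n_{ak}n_{bk}\le x_k^2$ gives

$$|\phi^\dagger\mathcal G'C|\le\sum_kz_k\sqrt{x_k(x_k+1)}.\tag{S6}$$

A product of TMSV states with equal phases attains eq S6.

Put $x_k=\sinh^2\zeta_k$. For $\Lambda>z_1$, the inequality $\Lambda\cosh2\zeta_k-z_k\sinh2\zeta_k\ge\sqrt{\Lambda^2-z_k^2}$ becomes

$$z_k\sqrt{x_k(x_k+1)}\le\Lambda x_k+\tfrac12\left(\Lambda-\sqrt{\Lambda^2-z_k^2}\right),$$

with equality when $\tanh2\zeta_k=z_k/\Lambda$. Summing over $k$ shows that eq 13 is an upper bound.

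For $Z_\phi\ne0$, the total occupation at equality decreases continuously from infinity to zero as $\Lambda$ increases from $z_1$. One value of $\Lambda$ therefore satisfies eq 14 and attains the bound. The optimum of eq S6 is continuous in $\phi$, so a maximizing $\phi$ exists. This proves eq 13.

For eq 15, the Cauchy–Schwarz inequality gives

$$\Big[\sum_kz_k\sqrt{x_k(x_k+1)}\Big]^2\le n\sum_kz_k^2(x_k+1)\le\sigma^2n(n+K).$$

The lower bound $1+1/n$ follows by choosing $\phi$ with $z_1=\sigma$ and setting $x_1=n$. The lower bound $K/n$ follows by choosing $\phi$ with $\sum_kz_k^2=K\sigma^2$ and setting $x_k=nz_k^2/(K\sigma^2)$.

A source in one mode pair has $C\propto u\otimes v$ and $\|C\|^2\le n(n+1)$, so $R_{\rm mf}\le1+1/n$.

For a separable state with product components $i$ and weights $p_i$,

$$|\langle\hat a_k\hat b_k\rangle|\le\sum_ip_i|\langle\hat a_k\rangle_i||\langle\hat b_k\rangle_i|\le\sqrt{n_{ak}n_{bk}}\le x_k.$$

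Hence $\|\mathcal G'C\|\le\sigma n$ and $R_{\rm mf}\le1$.

### S4. Bounds on the normally ordered information

*Operator inequality.* Choose the modes of field 2 so that only $\hat a_1,\dots,\hat a_r$ occur in $\hat Y_\mu$, and let $\hat N\le\hat N_2$ count their photons. Define

$$\hat B_{\mu j}=\sum_k\mathcal G'_{\mu jk}\hat b_k,\qquad\hat T=\sum_\mu\hat Y_\mu^\dagger\hat Y_\mu,\qquad\hat S=\sum_{\mu j}\hat B_{\mu j}^\dagger\hat B_{\mu j}.$$

Both $\hat T$ and $\hat S$ conserve $\hat N$. The commutation relations and the coherent-state resolution of the identity give

$$\hat T+\hat S=\sum_{\mu jj'}\hat a_j\hat a_{j'}^\dagger\hat B_{\mu j'}^\dagger\hat B_{\mu j}=\int\frac{d^{2r}\alpha}{\pi^r}|\alpha\rangle\langle\alpha|\otimes\sum_\mu\hat B_\mu(\alpha)^\dagger\hat B_\mu(\alpha),$$

where $\hat B_\mu(\alpha)=\sum_j\alpha_j\hat B_{\mu j}$. The last sum is a one-body operator of field 3. By eq 12 it is at most $\sigma^2\|\alpha\|^2\hat N_3$. Therefore

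$$\hat T+\hat S\le\sigma^2(\hat N+r)\hat N_3.\tag{S7}$$

Now fix a sector $\hat N=N\ge1$. The map $(\psi_1,\dots,\psi_r)\mapsto\sum_j\hat a_j\psi_j$ has squared norm $N+r-1$, since this is the value of $\sum_j\hat a_j\hat a_j^\dagger$ on its target sector. Taking $\psi_j=\hat B_{\mu j}\psi$ and summing over $\mu$ gives $\hat T\le(N+r-1)\hat S$. Combined with eq S7, this yields

$$\frac{N+r}{N+r-1}\,\hat T\le\hat T+\hat S\le\sigma^2(N+r)\hat N_3.$$

Since $\hat T=0$ for $N=0$, eq 16 follows. Its expectation value gives the first bound in eq 17.

The second bound follows from ${\rm Tr}(\mathcal G'M\mathcal G'^\dagger)\le K\sigma^2\,{\rm Tr}M$ and ${\rm Tr}M=g_{23}n^2$.

*One signal mode.* Here $\hat Y=\sum_kz_k\hat a_k\hat b_k$. On the sector with $N-1$ photons, $\sum_kz_k^2\hat a_k\hat a_k^\dagger\le\sigma^2(N-1+K)$. The same norm argument with $\psi_k=\hat b_k\psi$ gives eq 16 with $K$ in place of $r$.

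*Separable sources.* For a product state, $M$ is a tensor product of two positive semidefinite one-body matrices. For a separable state it is therefore a nonnegative combination of projectors onto vectors $u\otimes v$. Equation 12 gives ${\rm Tr}(\mathcal G'M\mathcal G'^\dagger)\le\sigma^2\,{\rm Tr}M$, so $R_{\rm N}\le g_{23}$.

*Saturation.* A TMSV pair with occupation $x$ has $|C|^2=x(x+1)$, $V=x^2$, and photon-number covariance $x(x+1)$. For $r$ independent pairs with $x=n/r$,

$$\langle\hat N_2\hat N_3\rangle=n^2+rx(x+1),\qquad\langle\hat Y^\dagger\hat Y\rangle=\sigma^2\left[r^2x(x+1)+rx^2\right].$$

These give the values in Section 3.2.

*The alternative of Section 3.3.* If $\mathcal G'=i\vartheta\mathcal G$, then $D'=0$ and $F_{\rm N}=F_{\rm mf}$.

Otherwise, consider the set of $(u,v)$ with $\mathcal G(u\otimes v)\ne0$. It is open, dense, and connected, being the complement of a proper complex algebraic set. Suppose that $\mathcal G'(u\otimes v)=i\vartheta(u,v)\,\mathcal G(u\otimes v)$ throughout this set, with $\vartheta$ real. Locally, $\vartheta$ is a ratio of polynomials, so it is holomorphic and real, hence constant. Bilinearity then gives $\mathcal G'=i\vartheta\mathcal G$, a contradiction.

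Some mode pair therefore has $\mathcal G'(u\otimes v)\ne0$ and $f<1$. In that pair, the intermittent coherent source has $|C|^2=n^2$ and $M=n^2/p$. Equation 9 gives eq 19, which diverges as $p\to0$.

### S5. Molecular models

We evaluate eq 12 for square-integrable time-domain kernels. Restriction to finitely many modes cannot increase $\sigma$, $K\sigma^2$, or $r$. The resulting upper bounds on $F_{\rm mf}$ and $F_{\rm N}$ therefore hold for every choice of modes in the two windows.

*Population transfer.* Without bath correlations across the waiting time, the part of the dimer response that depends on $k_{12}$ is

$$\sum_{a,b=1}^2h_{ba}(t-t_3)\,U_{ba}(t_3-t_2)\,u_a(t_2).$$

The line shapes $h_{ba}$ and $u_a$ are taken to be independent of $k_{12}$, and $h_{ba}$ includes the orientational factors. The population propagator is

$$U(\tau)=e^{-\gamma_{\rm pop}\tau}\left[I-\Pi+e^{-(k_{12}+k_{21})\tau}\,\Pi\right].$$

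The rank-one projector $\Pi$ depends only on $k_{21}/k_{12}$, which detailed balance fixes. Thus $U'(\tau)\propto\tau e^{-\kappa\tau}\Pi$, where $\kappa=\gamma_{\rm pop}+k_{12}+k_{21}$. The dependence of $\mathcal G'$ on $t_2$ is spanned by $e^{\kappa t_2}u_a$ and $t_2e^{\kappa t_2}u_a$, so $r\le4$.

At the magic angle, each orientational factor is a product of a factor for $a$ and a factor for $b$. Since $\Pi$ has rank one,

$$Z_\phi(t_2,t_3)=h_\phi(t_3)\,(t_3-t_2)\,u(t_2)$$

for some functions $h_\phi$ and $u$, with $u$ independent of $\phi$. Hence $r\le2$.

Normalize $|u|^2$ and $|h_\phi|^2$ as probability densities. Their standard deviations satisfy $\delta_2,\delta_3\le T/2$, and their means differ by $\Delta\ge\tau_2-T$. Use the orthonormal functions $u$ and $(t_2-\bar t_2)u/\delta_2$, and their analogues for $t_3$. In these bases,

$$Z_\phi\propto\begin{pmatrix}\Delta&\delta_3\\-\delta_2&0\end{pmatrix}.$$

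This matrix has $z_1\ge\Delta$ and $z_1z_2=\delta_2\delta_3$. Therefore $z_2/z_1\le[T/(2\tau_2-2T)]^2$ for every $\phi$, which proves eq 21.

*Doubly excited state.* Consider a ladder $g\to e_a\to f$ with $a=1,\dots,r$ and dipole products $y_a$. Let field 1 prepare $|g\rangle\langle e_1|$, and let every density-matrix element along the pathway decay at a common rate $\Gamma$. Only excited-state absorption depends on $\theta=\omega_f$, and

$$\mathcal G'\propto(t-t_3)_+\,e^{-i(\omega_f-\omega_1)t-\Gamma t}\sum_{a=1}^ry_a\,e^{i\omega_at_2}\,e^{i(\omega_f-\omega_a)t_3},$$

where $(x)_+=\max(x,0)$.

Choose the differences $\omega_a-\omega_b$ to be nonzero multiples of $2\pi/T$, so that the exponentials are orthogonal in each window. Replacing $t_3$ by its window center in $(t-t_3)_+$ changes the kernel by a relative amount $O(\Gamma T)$ in norm. The resulting kernel has one signal mode and singular values proportional to $|y_a|$.

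Both $\sigma$ and the optimum of eq S6 are continuous in the kernel. For equal $|y_a|$, it follows that $R_{\rm mf}^{\max}\to1+r/n$ as $\Gamma T\to0$.

## References

1. Mukamel, S. *Principles of Nonlinear Optical Spectroscopy*; Oxford University Press, 1995.
2. Braunstein, S. L.; Caves, C. M. *Phys. Rev. Lett.* **1994**, *72*, 3439.
3. Huang, C.; Fujihashi, Y.; Ishizaki, A. Photon Correlations Control Quantum Fisher Information in Coherent Multidimensional Spectroscopy. arXiv:2610.29422, 2026.
4. Schlawin, F.; Buchleitner, A. *New J. Phys.* **2017**, *19*, 013009.
5. Carnio, E. G.; Buchleitner, A.; Schlawin, F. How to Optimize the Absorption of Two Entangled Photons. arXiv:2105.13876, 2021.
6. Bouchet, D.; Rotter, S.; Mosk, A. P. *Nat. Phys.* **2021**, *17*, 564.
7. Dey, A.; Karim, A.; Kok, P.; Wilde, M. M.; Huang, Z. Limits for Molecular Spectroscopy from Quantum Channel Discrimination. arXiv:2609.27344, 2026.
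8. Fujiwara, A.; Imai, H. *J. Phys. A* **2008**, *41*, 255304.
9. Escher, B. M.; de Matos Filho, R. L.; Davidovich, L. *Nat. Phys.* **2011**, *7*, 406.
10. Tsang, M.; Nair, R.; Lu, X.-M. *Phys. Rev. X* **2016**, *6*, 031033.
11. Vivas-Viaña, A.; Sánchez Muñoz, C. Quantum Metrology through Spectral Measurements in Quantum Optics. arXiv:2509.04300, 2025.
12. Hillery, M.; Zubairy, M. S. *Phys. Rev. Lett.* **2006**, *96*, 050503.
13. Navascués, M.; Owari, M.; Plenio, M. B. *Phys. Rev. A* **2009**, *80*, 052306.
14. Izquierdo, V.; Lalueza-Puértolas, J. Precision Limits and Non-Gaussian Advantage in Optical Phase Estimation under Preparation Constraints. arXiv:2611.06645, 2026, and references therein.
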